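\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[margin=10pt,labelfont=bf]{caption}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newcommand{\TeV}{\,\mathrm{TeV}}
\newcommand{\Ch}{\widehat{C}}

\title{\bf Flavour Ceilings on the Lightest Kaluza-Klein Mass in a Generalised Non-minimal Universal Extra Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we derive analytic bounds on the tree level flavour effects of a flat extra dimension with arbitrary non-negative brane localised kinetic terms. If Kaluza-Klein (KK) parity is conserved, the exchange of the entire even gauge tower is controlled by the mass $M$ of the lightest odd particle. The shift $\Delta C_9\simeq-1$ preferred by $b\to s\ell\ell$ data then requires $M<3.2$~TeV for any flavour structure. This becomes $M<1.5$~TeV once $B$ mixing is imposed with a minimally broken $U(2)^3$ symmetry. The inequalities behind these ceilings have optimal constants and use no cosmological input. In the second setting a ten per cent enhancement of $R_{D^{(\ast)}}$ requires $M<0.24$~TeV. We also examine the two extensions proposed for the flavour maximal model, namely chiral brane terms and broken KK parity. With KK photon dark matter the first obeys $|\Delta C_9|\le|\Delta C_{10}|$. With both extensions and generation independent lepton terms, $|\Delta C_9|<0.42$ irrespective of the compactification scale. The published benchmark points of that model are excluded by KK gluon exchange.
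\end{abstract}

\newpage
\hrule\hrule
\tableofcontents
\vskip 10pt
\hrule\hrule

\section{Introduction}
\label{sec:intro}

In models with a Universal Extra Dimension (UED)~\cite{Appelquist:2000nn} every Standard Model (SM) field propagates on a flat $S^1/\mathbb{Z}_2$ orbifold. Reflection about the midpoint of the interval acts as a Kaluza-Klein (KK) parity, which makes the lightest KK particle (LKP) a dark matter candidate~\cite{Servant:2002aq}. The usual reason to expect the LKP near the TeV scale is its thermal abundance. That argument depends on the history of the early universe and is relaxed by a low reheating temperature~\cite{Ghosh:2026}. It is therefore of interest to ask whether laboratory data can bound the LKP mass from above.

The non-minimal version of the model (nmUED) includes brane localised kinetic terms (BLKT)~\cite{delAguila:2003bh,Flacke:2008ne}. These couple the even KK gauge bosons to pairs of SM fermions, and they induce flavour changing neutral currents at tree level if they depend on the generation. The resulting KK gluon contribution to meson mixing has been discussed in~\cite{Csaki:2010az,Datta:2013yaa}. Numerical studies of the $B$ anomalies for particular choices of the brane terms can be found in~\cite{Biswas:2017vhc,Dasgupta:2018nzt,Lee:2019}, and loop effects in $B$ mixing in~\cite{Shaw:2020}.

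The work closest to ours is that of Dasgupta, Dey, Jha and Ray~\cite{Dasgupta:2018nzt}. Their \emph{flavour maximal nmUED} has one BLKT for all bosons and three for the fermions, with a $U(2)^3$ symmetry among the light quarks. Out of two million sampled points, three passed their constraints while lying within $2\sigma$ of the values of $R_{K^{(\ast)}}$ measured at the time. The shift in $R_{D^{(\ast)}}$ was small throughout the scan. They suggested that different BLKTs for the two chiralities, or for the two branes, might relieve the tension, and left that framework for future study.

The experimental target has since moved. The ratios $R_{K^{(\ast)}}$ now agree with the SM~\cite{LHCb:2022}, while the $b\to s\mu\mu$ rates and angular distributions favour a lepton universal shift of $C_9$. A six parameter fit, which leaves the dipole and right-handed quark operators free, gives~\cite{Alguero:2023}
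\begin{equation}
\Delta C_9=-1.21^{+0.18}_{-0.17},\qquad \Delta C_{10}=0.07^{+0.15}_{-0.16}.
\label{eq:fit}
\end{equation}
Whether this is new physics or a hadronic effect remains under debate~\cite{Altmannshofer:2026,Ciuchini:2026}. If it is new physics, unitarity alone allows its scale to be as high as about 80~TeV~\cite{DiLuzio:2017chi}.

In this paper we treat the generalised framework analytically, so that the results cover the whole parameter space and not a sample of it. Our main results are Eqs.~\eqref{eq:boundA} and~\eqref{eq:boundB}. They bound the $b\to s\ell\ell$ amplitude in terms of the LKP mass for arbitrary matrix valued BLKTs, with optimal constants. We then show that neither extension suggested in~\cite{Dasgupta:2018nzt} produces Eq.~\eqref{eq:fit} from lepton universal brane terms. Two of our tools are borrowed. Closed form sums over gauge towers are familiar from warped models~\cite{Hirn:2007bb,Casagrande:2008hr,Cabrer:2011qb}, and the combination of $B_s$ mixing with LEP data is a standard test of $Z'$ models~\cite{Altmannshofer:2013foa,Greljo:2022jac}. The new steps are the link to the lightest \emph{odd} mode and the optimisation over all brane terms.

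We define the model and give its effective Hamiltonian in Sec.~\ref{sec:model}. The flavour observables are computed in Sec.~\ref{sec:flav}, and the LKP mass is brought in in Sec.~\ref{sec:lkp}. Sec.~\ref{sec:pheno} collects the experimental inputs. The bounds are derived in Sec.~\ref{sec:results} and summarised in Sec.~\ref{sec:concl}. Two appendices contain the KK sum and the details of the quark flavour structure.

\section{The Generalised Flavour Maximal nmUED}
\label{sec:model}

The extra dimension is the interval $0\le y\le\pi R$. The bulk fields are the gauge bosons $a=G,W,B$, the fermions $Q,U,D,L,E$ and the Higgs doublet $H$. The four dimensional kinetic term of each field $F$ carries the weight
\begin{equation}
w_F(y)=1+r_F\,\delta(y)+r_F'\,\delta(y-\pi R).
\end{equation}
For a fermion the brane terms act on the chirality that has a zero mode, and $r_F,r_F'$ are Hermitian $3\times3$ matrices. Each end point delta function integrates to $1/2$, which reproduces the normalisations of~\cite{Dasgupta:2018nzt}. KK parity corresponds to $r_F=r_F'$.

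We take all BLKTs to be non-negative. As in~\cite{Dasgupta:2018nzt}, there are no bulk fermion masses, the Higgs zero mode is flat, and the brane Yukawa coefficient is flavour universal. We work at tree level and to dimension six, and we neglect Yukawa couplings other than that of the top quark in the exchange of KK states.

It is convenient to trade the BLKTs for a bulk fraction $t_F$ and a brane asymmetry $d_F$,
\begin{equation}
Z_F=\pi R+\frac{r_F+r_F'}{2},\qquad
t_F=\pi R\,Z_F^{-1},\qquad
d_F=Z_F^{-1/2}\,\frac{r_F-r_F'}{2}\,Z_F^{-1/2}.
\label{eq:td}
\end{equation}
The eigenvalues of $t_F$ lie in $(0,1]$. For each gauge group we define the two component object
\begin{equation}
x_F^a=\kappa_a\left(t_F-t_a,\ \sqrt3\,(d_F-d_a)\right),\qquad
\kappa_a=\frac{\pi R}{\sqrt{12\,t_a}} .
\label{eq:x}
\end{equation}
In appendix~\ref{appn:sum} we show that the complete gauge towers generate
\begin{equation}
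\mathcal H_{\rm KK}=\frac12\sum_{a,A}g_a^2\,J^{aA}_\mu\cdot J^{aA\mu},\qquad
J^{aA}_\mu=\sum_f\bar f\gamma_\mu T^A x_f^a f+x_H^a\left(iH^\dagger T^AD_\mu H+{\rm h.c.}\right).
\label{eq:Heff}
\end{equation}
Here $g_a=g_s,g,g'$ are the four dimensional couplings, $T^A$ are the generators, and the dot contracts the two components. The second component vanishes when KK parity is conserved, and we then omit it. Exchange of KK fermions and scalars does not affect the observables below (appendix~\ref{appn:flav}).

We will use the abbreviations
\begin{equation}
\beta=\frac{g'^2}{g^2}=\frac{s_w^2}{c_w^2},\qquad
\sigma=\frac{12g_s^2}{g^2},\qquad
\lambda_q=V_{tq}^\ast V_{tb}.
\end{equation}
Numerical values are quoted for $v=246.2$~GeV, $s_w^2=0.231$, $g^2=0.425$ and $|\lambda_s|=0.041$, so that $\beta=0.30$. Electroweak running is neglected.

\section{Flavour Observables: $C_9$, $C_{10}$ and $R_{D^{(\ast)}}$}
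\label{sec:flav}

The Wilson coefficients for $b\to s\ell\ell$ are defined by
\begin{equation}
\mathcal H=-\frac{e^2\lambda_s}{8\pi^2v^2}\,(\bar s\gamma_\mu P_Lb)\;\bar\ell\gamma^\mu\left(C_9+C_{10}\gamma_5\right)\ell .
\end{equation}
The combinations $C_\mp=C_9\mp C_{10}$ multiply the left- and right-handed lepton currents. We work in the mass basis of the down quarks and charged leptons, and set
\begin{equation}
\xi^a=(x_Q^a)_{sb}/\lambda_s .
\end{equation}
From now on $x_{L,E}$ and $t_{L,E}$ denote the diagonal entries for the lepton under consideration. Inserting $T_3=-1/2$ and the hypercharges $Y_Q=1/6$, $Y_L=-1/2$, $Y_E=-1$ in Eq.~\eqref{eq:Heff}, we obtain
\begin{subequations}
\label{eq:Cpm}
\begin{align}
\Delta C_-&=-2\pi^2v^2\left[\frac{\xi^W\!\cdot x_L^W}{s_w^2}-\frac{\xi^B\!\cdot x_L^B}{3c_w^2}\right]+\left(s_w^2-\tfrac12\right)\zeta,\\
\Delta C_+&=\frac{4\pi^2v^2}{3c_w^2}\,\xi^B\!\cdot x_E^B+s_w^2\,\zeta .
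\end{align}
\end{subequations}
The term $\zeta$ describes $Z$ exchange with a flavour changing $Z\bar sb$ vertex. It arises from the Higgs current in Eq.~\eqref{eq:Heff} and vanishes if $x_H^W=x_H^B=0$.

Whatever its size, $\zeta$ cancels in the combination
\begin{equation}
\Ch\equiv\Delta C_9+(1-4s_w^2)\,\Delta C_{10}=2s_w^2\,\Delta C_-+(1-2s_w^2)\,\Delta C_+ ,
\end{equation}
which is given by
\begin{equation}
\Ch=-\frac{4\pi^2v^2}{3}\left\{3\,\xi^W\!\cdot x_L^W-\xi^B\!\cdot\left[\beta\,x_L^B+(1-\beta)\,x_E^B\right]\right\}.
\label{eq:Chat}
\end{equation}
Since $1-4s_w^2=0.076$, Eq.~\eqref{eq:fit} corresponds to $\Ch\simeq-1.2$. We will quote mass limits for the reference requirement $|\Ch|\ge1$.

We next turn to $R_{D^{(\ast)}}$, for which the world averages suggest an enhancement of order ten per cent or more~\cite{Prim:2026}, although recent preliminary results reduce it~\cite{Shi:2026}. At momenta far below $M_W$ the $W$ equation of motion sets the charged Higgs current equal to minus the charged fermion current. This replaces $x_f^W$ by $x_f^W-x_H^W$ in Eq.~\eqref{eq:Heff}. The SM amplitude for $b\to c\ell\nu_\ell$ is therefore multiplied by $1+M_W^2\,\chi\cdot(x_{L,\ell}^W-x_H^W)$, where $\chi=(Vx_Q^W)_{cb}/V_{cb}-x_H^W$. To the order considered,
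\begin{equation}
\delta_D\equiv\frac{R_{D^{(\ast)}}}{R_{D^{(\ast)}}^{\rm SM}}-1
=2M_W^2\,{\rm Re}\,\chi\cdot\left(x_{L,\tau}^W-\frac{x_{L,e}^W+x_{L,\mu}^W}{2}\right).
\label{eq:RD}
\end{equation}

\section{The Lightest KK Particle}
\label{sec:lkp}

Let KK parity be conserved. Each eigenvalue $r$ of a BLKT gives a tower whose first mass $M_1$, before electroweak symmetry breaking, is the lowest root of~\cite{Flacke:2008ne,Dasgupta:2018nzt}
\begin{equation}
rM_1=2\cot\left(\frac{M_1\pi R}{2}\right).
\label{eq:transc}
\end{equation}
For every $r<0$ this equation has an imaginary root, which is our reason for taking $r\ge0$. The mass $M_1$ decreases with $r$. The LKP thus belongs to the largest eigenvalue $r_0$ among all the BLKTs of the model, and we call its mass $M$. We do not need to know which field it is. Define
\begin{equation}
t_0=\frac{\pi R}{\pi R+r_0},\qquad
\kappa_0=\frac{\pi R}{\sqrt{12\,t_0}},\qquad
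u_a=\frac{\kappa_a^2}{\kappa_0^2}=\frac{t_0}{t_a}.
\end{equation}
The spectrum of every $t_F$ lies in $[t_0,1]$. So do its diagonal entries in any basis, and so do the three numbers $u_a$.

With $z=M\pi R/2\in(0,\pi/2]$, Eq.~\eqref{eq:transc} reads $\pi R\,r_0M^2=4z\cot z$. It follows that
\begin{equation}
\kappa_0^2\,(1-t_0)=\frac{\pi R\,r_0}{12}=\frac{z\cot z}{3M^2}<\frac{1}{3M^2}.
\label{eq:key}
\end{equation}
The inequality is saturated as $t_0\to0$ at fixed $M$, since then $z\to0$.

Eq.~\eqref{eq:key} is the origin of our mass ceilings. The odd modes are never exchanged between SM particles at tree level. However, the large BLKT that is needed to couple the even modes strongly also makes an odd mode light.

\section{Phenomenological Constraints}
\label{sec:pheno}

Our first bound needs no constraint at all, and the others use only the three inputs below. Further constraints, such as Higgs data or LHC searches, can only reduce the allowed region.

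\subsection{Meson Mixing}
\label{sbsec:mix}

After a Fierz transformation of the colour octet term, Eq.~\eqref{eq:Heff} contains
\begin{equation}
\frac{\lambda_s^2}{2}\left[\frac{g_s^2}{3}\,\xi^G\!\cdot\xi^G+\frac{g^2}{4}\,\xi^W\!\cdot\xi^W+\frac{g'^2}{36}\,\xi^B\!\cdot\xi^B\right](\bar s\gamma_\mu P_Lb)^2 .
\end{equation}
The SM coefficient of this operator is $g^2\lambda_s^2S_0/(32\pi^2v^2)$, where $S_0=2.31$ is the top box function~\cite{Buchalla:1995vs}. All components of the $\xi^a$ have a common phase, up to signs, if KK parity is conserved or if the BLKTs are $U(2)^3$ symmetric. The magnitude of the new coefficient relative to the SM one is then
\begin{equation}
h=\frac{4\pi^2v^2\eta}{9S_0}\left(\sigma|\xi^G|^2+9|\xi^W|^2+\beta|\xi^B|^2\right).
\label{eq:h}
\end{equation}
Here $\eta=[\alpha_s(\mu)/\alpha_s(m_t)]^{2/7}$ accounts for the running from the matching scale $\mu$. For $\mu$ between 1 and 10~TeV, one-loop running from $\alpha_s(m_t)=0.108$ gives $0.89\le\eta\le0.95$ and $25\le\sigma\le32$. We always use the end of each range that weakens the bound.

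The CKM fit of~\cite{Charles:2020} limits new contributions of arbitrary phase to $0.26$ of the SM amplitude in $B_d$ mixing and to $0.12$ in $B_s$ mixing, at 95\% CL. If the right-handed down quarks have a universal BLKT, this gives $h\le0.12$.

Chiral BLKTs also generate left-right operators, which are known to be able to cancel the left-handed one~\cite{Crivellin:2015era}. In the $U(2)^3$ setting, by which we mean symmetric quark BLKTs and Yukawa couplings with the minimal breaking pattern of~\cite{Barbieri:2011ci}, the cancellation cannot occur in both mesons at once. Under the conditions stated in appendix~\ref{appn:flav}, we find there that
\begin{equation}
h<0.32
\label{eq:hmax}
\end{equation}
even if the right-handed BLKTs are tuned. We adopt this weaker limit throughout.

\subsection{$W$ Mass}
\label{sbsec:mw}

This constraint and the next will be applied only when all bosons share the same pair $(r,r')$, as in~\cite{Dasgupta:2018nzt}. Then $x_H^a=0$ and the label $a$ can be dropped. For generation independent lepton BLKTs, muon decay receives the correction $\delta G_F/G_F=M_W^2|x_L|^2$. At fixed $\alpha$, $G_F$ and $M_Z$ this shifts the $W$ mass by
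\begin{equation}
\delta M_W=-\frac{M_W}{2}\,\frac{s_w^2}{c_w^2-s_w^2}\,\frac{\delta G_F}{G_F}\simeq-17~{\rm GeV}\times\frac{\delta G_F}{G_F}.
\end{equation}
CMS measures $M_W=80360.2\pm9.9$~MeV, to be compared with $80353\pm6$~MeV in the SM~\cite{CMS:2024}. At $2\sigma$ we have $\delta M_W>-16$~MeV. Hence $\delta G_F/G_F<10^{-3}$ and
\begin{equation}
|x_L|<0.40\TeV^{-1}.
\label{eq:xL}
\end{equation}

\subsection{Four-electron Interactions}
\label{sbsec:lep}

Eq.~\eqref{eq:Heff} contributes $(c_{ee}/2v^2)(\bar e\gamma_\mu P_Re)^2$ to the Lagrangian, with $c_{ee}=-g'^2v^2|x_E|^2$. A fit to LEP and low energy data, marginalised over the other dimension six operators, gives $c_{ee}=(0.23\pm0.39)\times10^{-2}$~\cite{Falkowski:2015krw}. It applies when the exchanged KK modes are well above LEP energies. At $2\sigma$,
\begin{equation}
|x_E|<0.85\TeV^{-1}.
\label{eq:xE}
\end{equation}

\section{Bounds on the Parameter Space}
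\label{sec:results}

In the first three subsections KK parity is conserved, and the gluon, $W$, $B$, Higgs and lepton BLKTs are all independent. The bounds on $\Ch$ hold for each lepton flavour separately.

\subsection{Arbitrary Flavour Structure}
\label{sbsec:A}

With KK parity we have $\xi^a=\kappa_a\tau$, where $\tau=(t_Q)_{sb}/\lambda_s$. Using $u_at_a=t_0$, Eq.~\eqref{eq:Chat} becomes
\begin{equation}
\Ch=-\frac{4\pi^2v^2}{3}\,\kappa_0^2\,\tau A,\qquad
A=3(u_Wt_L-t_0)-u_B\left[\beta t_L+(1-\beta)t_E\right]+t_0 .
\label{eq:A}
\end{equation}
We have to bound $A$ for $u_W,u_B,t_L,t_E\in[t_0,1]$. Any $u$ in this interval satisfies $u-t_0\le u(1-t_0)$ and $1-u\le1-t_0$. The argument has three steps.
\begin{enumerate}
\item The first term of $A$ is at most $3(u_W-t_0)$, and the square bracket is at least $t_0$. Thus
\[
A\le3(u_W-t_0)+t_0(1-u_B)\le(1-t_0)(3u_W+t_0).
\]
\item The function $-A$ increases with $t_E$ and is linear in $t_L$. Its maximum is therefore at $t_E=1$, with $t_L=1$ or $t_L=t_0$. In the first case
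\[
-A=u_B-t_0-3(u_W-t_0)\le(1-t_0)\,u_B .
\]
\item In the second case
\[
-A=3t_0(1-u_W)-\beta t_0(1-u_B)+(1-\beta)(u_B-t_0)\le(1-t_0)\left[(1-\beta)u_B+3t_0\right].
\]
\end{enumerate}
Together these give
\begin{equation}
|A|\le(1-t_0)\max_iA_i,\qquad A_1=3u_W+t_0,\quad A_2=u_B,\quad A_3=(1-\beta)u_B+3t_0 .
\label{eq:Ai}
\end{equation}

The Hermitian matrix $t_Q-(1+t_0)/2$ has norm at most $(1-t_0)/2$, which also bounds its off-diagonal entries. Hence $|\tau|\le(1-t_0)/(2|\lambda_s|)$. Each $A_i$ is at most $3+t_0$, and $(1-t_0)(3+t_0)\le3$. Combining these with Eq.~\eqref{eq:key}, we arrive at
\begin{equation}
\boxed{\;|\Ch|<\frac{2\pi^2}{3|\lambda_s|}\,\frac{v^2}{M^2}<9.8\left(\frac{1\TeV}{M}\right)^2.\;}
\label{eq:boundA}
\end{equation}
Thus $|\Ch|\ge1$ requires $M<3.2$~TeV. No flavour symmetry has been assumed, and no cancellation in other observables can weaken the result.

The constant $2\pi^2/3$ is optimal. Take $t_W=t_0$ and $t_B=t_L=t_E=1$, so that $A=3(1-t_0)$. Let $t_Q$ have eigenvalues $t_0$ and $1$ along $(s\pm b)/\sqrt2$. Then the first inequality in Eq.~\eqref{eq:boundA} is saturated as $t_0\to0$.

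The Wilson coefficients of~\cite{Dasgupta:2018nzt} correspond to a $U(2)$ symmetric $t_Q$ that is diagonal in the up quark basis. In that case $\tau=t_{Q_3}-t_{Q_1}$ and $|\tau|\le1-t_0$. The same steps give
\begin{equation}
|\Ch|<\frac{4\pi^2}{3}\,\frac{v^2}{M^2}<0.80\left(\frac{1\TeV}{M}\right)^2 .
\label{eq:boundCKM}
\end{equation}

\subsection{Including Meson Mixing}
\label{sbsec:B}

We now eliminate $\tau$ in favour of $h$. Eq.~\eqref{eq:h} gives
\begin{equation}
h=\frac{4\pi^2v^2\eta}{9S_0}\,\kappa_0^2|\tau|^2N,\qquad N=\sigma u_G+9u_W+\beta u_B .
\end{equation}
From Eqs.~\eqref{eq:A}, \eqref{eq:Ai} and~\eqref{eq:key} we then find
\begin{equation}
|\Ch|^2=4\pi^2v^2\,\frac{hS_0}{\eta}\,\frac{\kappa_0^2A^2}{N}
\le\frac{4\pi^2v^2}{3M^2}\,\frac{hS_0}{\eta}\,\max_i\frac{(1-t_0)A_i^2}{N}.
\label{eq:step}
\end{equation}
The three ratios are bounded as follows, using $\sigma\ge25$.
\begin{enumerate}
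\item The Cauchy-Schwarz inequality gives $A_1^2\le(9u_W+\sigma t_0)(u_W+t_0/\sigma)\le N(1+t_0)$. Hence $(1-t_0)A_1^2/N\le1$.
\item We have $N\ge\beta u_B+34t_0$. The ratio $u_B^2/(\beta u_B+34t_0)$ increases with $u_B$, so $A_2^2/N\le1/(\beta+34t_0)$.
\item The ratio $A_3^2/(\beta u_B+34t_0)$ also increases with $u_B$, because $2(1-\beta)(\beta u_B+34t_0)>\beta A_3$. It is therefore at most $(1-\beta+3t_0)^2/(\beta+34t_0)$. For $t_0\le\beta/3$ this does not exceed the previous bound. For $\beta/3\le t_0\le1$ it is below unity, since $(1-\beta+3t_0)^2-\beta-34t_0$ is convex in $t_0$ and negative at both end points.
\end{enumerate}
We conclude that
\begin{equation}
\boxed{\;|\Ch|\le\frac{2\pi}{\sqrt3}\,\sqrt{\frac{hS_0}{\eta}}\;\frac{v}{M}\;
\max\left\{1,\frac{1}{\sqrt{\beta+34t_0}}\right\}
\le\frac{2\pi}{\sqrt3}\,\frac{c_w}{s_w}\,\sqrt{\frac{hS_0}{\eta}}\;\frac{v}{M}.\;}
\label{eq:boundB}
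\end{equation}
The maximum equals unity whenever $r_0\le149R$. This covers, with a wide margin, the range $r\le8R$ scanned in~\cite{Dasgupta:2018nzt}. With Eq.~\eqref{eq:hmax} we obtain
\begin{equation}
|\Ch|<\frac{0.82\TeV}{M}\quad(r_0\le149R),\qquad\qquad
|\Ch|<\frac{1.5\TeV}{M}\quad(\text{any }r_0).
\label{eq:boundBnum}
\end{equation}

The last constant in Eq.~\eqref{eq:boundB} is also optimal. Take $t_B=t_0$ and $t_G=t_W=t_D=t_L=t_E=1$, so that $B^{(1)}$ has mass $M$. Then $A=-(1-t_0)$ and $N=\beta+(9+\sigma)t_0$. The equality in Eq.~\eqref{eq:step} shows that the bound is approached as $t_0\to0$ at fixed $M$, $h$ and $\eta$. For $h=0.32$ this needs $|(t_Q)_{sb}|\simeq0.23\,M/\text{TeV}$, which is available for all $M$ up to 2~TeV.

\subsection{Charged Currents}
\label{sbsec:C}

In the $U(2)^3$ setting $(x_Q^W)_{qb}=\lambda_q\xi^W$ for both $q=d$ and $q=s$. CKM unitarity then gives
\begin{equation}
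\chi=\kappa_W\left[(t_Q)_{bb}-t_H\right]-|V_{tb}|^2\,\xi^W .
\end{equation}
By Eq.~\eqref{eq:key}, $\kappa_W$ times any difference of bulk fractions is smaller in magnitude than $1/(\sqrt3M)$. By Eq.~\eqref{eq:h}, $|\xi^W|\le\sqrt{hS_0/\eta}/(2\pi v)$. Inserting both in Eq.~\eqref{eq:RD},
\begin{equation}
|\delta_D|\le\frac{2M_W^2}{\sqrt3M}\left[\frac{1}{\sqrt3M}+\frac{1}{2\pi v}\sqrt{\frac{hS_0}{\eta}}\right]
<0.0044\left[\left(\frac{1\TeV}{M}\right)^2+\frac{1\TeV}{M}\right].
\label{eq:boundD}
\end{equation}
The shift is below $2.7\%$ for $M\ge500$~GeV and below $0.9\%$ for $M\ge1$~TeV. A shift of ten per cent needs $M<0.24$~TeV. The small effect seen in the scan of~\cite{Dasgupta:2018nzt} therefore persists for BLKTs of any size and chirality. The ceilings are collected in Table~\ref{tab:ceil}.

\begin{table}[t]
\centering
\begin{tabular}{|c|l|c|c|}
\hline
Requirement & Assumptions besides KK parity & Ceiling on $M$ (TeV) & Eq. \\ \hline\hline
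$|\Ch|\ge1$ & none & 3.2 & \eqref{eq:boundA}\\ \hline
$|\Ch|\ge1$ & $U(2)$ symmetric $t_Q$, up aligned & 0.90 & \eqref{eq:boundCKM}\\ \hline
$|\Ch|\ge1$ & $U(2)^3$, $B$ mixing & 1.5 & \eqref{eq:boundBnum}\\ \hline
$|\Ch|\ge1$ & $U(2)^3$, $B$ mixing, $r_0\le149R$ & 0.82 & \eqref{eq:boundBnum}\\ \hline
$\delta_D\ge0.1$ & $U(2)^3$, $B$ mixing & 0.24 & \eqref{eq:boundD}\\ \hline
\end{tabular}
\caption{Upper limits on the LKP mass if an anomaly is due to tree level KK exchange.}
\label{tab:ceil}
\end{table}

\subsection{A Common Bosonic BLKT}
\label{sbsec:D}

The two extensions suggested in~\cite{Dasgupta:2018nzt} can be tested even when the LKP is light. We retain the common bosonic BLKT of that paper, so that $\zeta=0$. Eqs.~\eqref{eq:Cpm} reduce to
\begin{equation}
\Delta C_-=-k_-\,\xi\cdot x_L,\qquad \Delta C_+=k_+\,\xi\cdot x_E,
\label{eq:common}
\end{equation}
where
\begin{equation}
k_-=\frac{2\pi^2v^2(3-\beta)}{3s_w^2}=4.66\TeV^2,\qquad
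k_+=\frac{4\pi^2v^2}{3c_w^2}=1.04\TeV^2 .
\end{equation}

Consider first chiral BLKTs with conserved KK parity. If the LKP is the KK photon, the bosonic BLKT equals $r_0$ and so $x_L,x_E\ge0$. Since $2\Delta C_9=\xi(k_+x_E-k_-x_L)$ and $2\Delta C_{10}=\xi(k_+x_E+k_-x_L)$, we have
\begin{equation}
|\Delta C_9|\le|\Delta C_{10}|
\label{eq:sign}
\end{equation}
for each lepton flavour and for arbitrary quark BLKTs. The mass ordering needed for dark matter thus forbids the pattern in Eq.~\eqref{eq:fit}. For equal BLKTs of the two lepton chiralities the ratio is fixed, $\Delta C_{10}/\Delta C_9=-(3+\beta)/(3-3\beta)=-1.57$.

Now allow different BLKTs on the two branes as well, and drop every condition on the mass ordering. We keep the $U(2)^3$ setting and take the lepton BLKTs to be generation independent, as appropriate for a universal shift. Eq.~\eqref{eq:h} gives $h\ge3.51\TeV^2\,|\xi|^2$, so that $|\xi|<0.302\TeV^{-1}$. Applying the Cauchy-Schwarz inequality to Eq.~\eqref{eq:common}, with Eqs.~\eqref{eq:xL} and~\eqref{eq:xE}, we get
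\begin{equation}
|\Delta C_9-\Delta C_{10}|<0.57,\qquad
|\Delta C_9+\Delta C_{10}|<0.27,\qquad
|\Delta C_9|<0.42 .
\label{eq:nogo}
\end{equation}
Neither $R$ nor the size of the BLKTs enters these limits. The last one falls short of the central value in Eq.~\eqref{eq:fit} by more than four times the quoted uncertainty.

Finally we examine the three benchmark points of~\cite{Dasgupta:2018nzt}, on which meson mixing was not imposed. For each point Eq.~\eqref{eq:transc} fixes $R$ from the quoted LKP mass and bosonic BLKT, and $\xi=\kappa_0(t_{Q_3}-t_{Q_1})$. The results are shown in Table~\ref{tab:BP}. At all three points the left-handed KK amplitude, dominated by KK gluons, exceeds the entire SM amplitude and violates Eq.~\eqref{eq:hmax}. Choosing equal left- and right-handed quark rotations, as is implicit in the primed coefficients of that paper, makes the disagreement larger (appendix~\ref{appn:flav}).

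\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c||c|c|c|}
\hline
 & $r_0/R$ & $r_{Q_1}/R$ & $r_{Q_3}/R$ & $M$ (GeV) & $1/R$ (TeV) & $\xi$ (TeV$^{-1}$) & $h$\\ \hline\hline
BP-I & 5.098 & 3.922 & 0.2385 & 540.8 & 1.19 & 0.60 & $>1.2$\\ \hline
BP-II & 6.404 & 4.997 & 0.0281 & 539.1 & 1.31 & 0.73 & $>1.8$\\ \hline
BP-III & 7.788 & 6.102 & 0.3496 & 525.8 & 1.39 & 0.68 & $>1.6$\\ \hline
\end{tabular}
\caption{The benchmark points of~\cite{Dasgupta:2018nzt} (left) and the quantities derived from them (right). The data require $h<0.32$.}
\label{tab:BP}
\end{table}

\section{Summary and Conclusion}
\label{sec:concl}

We have studied nmUED with independent brane kinetic terms for every field, chirality and generation. With conserved KK parity, the contact interactions generated by the even gauge modes are bounded in terms of the mass of the lightest odd state. A tree level explanation of the $b\to s\ell\ell$ anomaly therefore requires an LKP below 3.2~TeV for any flavour structure. In the $U(2)^3$ setting $B$ mixing lowers this to 1.5~TeV, and to 0.82~TeV unless some brane term exceeds about $150R$. An explanation of $R_{D^{(\ast)}}$ requires a still lighter LKP. Unlike the overclosure bound, these ceilings cannot be lifted by changing the thermal history.

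For the flavour maximal model the conclusions are stronger. Its benchmark points are excluded by $B$ mixing. Its chiral extension with KK photon dark matter gives the wrong pattern of Wilson coefficients. Breaking KK parity as well allows only about a third of the preferred lepton universal shift.

These results have definite limits. They concern the tree level amplitudes and do not include loops of KK states, which leave $C_9$ almost unchanged in minimal UED~\cite{Buras:2003mk} but have to be computed afresh for general brane terms. The optimal constants are approached at very large brane terms, where the five dimensional theory is strongly coupled, and we do not claim that those points are viable. A model with unequal bosonic BLKTs and an LKP below our ceilings is not excluded by this analysis. The same is true if such a model also breaks KK parity. Unequal bosonic BLKTs are thus the direction in which a tree level explanation with lepton universal brane terms and $U(2)^3$ symmetry would have to be sought.

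\appendix

\section{Summation of the Gauge Towers}
\label{appn:sum}

We follow the zero momentum method used for warped backgrounds in~\cite{Hirn:2007bb,Casagrande:2008hr,Cabrer:2011qb}, keeping the brane terms. In unitary gauge, and suppressing group indices, the relevant part of the Lagrangian is
\begin{equation}
\mathcal L=\int_0^{\pi R}dy\left[-\frac14w_a(y)F_{\mu\nu}F^{\mu\nu}+\frac12\,\partial_yA_\mu\partial_yA^\mu+\tilde g_aA_\mu j^\mu(y)\right],
\end{equation}
with $\tilde g_a^2=g_a^2Z_a=g_a^2\pi R/t_a$. The zero modes are flat. After canonical normalisation their current is
\begin{equation}
j^\mu(y)=\sum_f\bar f\gamma^\mu T\rho_f(y)f,\qquad \rho_F=Z_F^{-1/2}w_FZ_F^{-1/2},\qquad\int dy\,\rho_F=1,
\end{equation}
plus the analogous Higgs term.

The massive gauge modes span the functions with $\int dy\,\rho_aA_\mu=0$. In their coupling we may therefore replace $\rho_f$ by $\rho_f-\rho_a$. The subtracted current equals $\partial_yK^\mu$, where
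\begin{equation}
K^\mu(y)=\sum_f\bar f\gamma^\mu T\left[P_f(y)-P_a(y)\right]f
\end{equation}
and $P_F(y)$ is the integral of $\rho_F$ up to $y$, including the brane at the origin. Since $\rho_f-\rho_a$ integrates to zero, integration by parts leaves no boundary term.

To dimension six we can drop the four dimensional kinetic term of the massive modes. What remains is $\int dy\,[\frac12(\partial_yA)^2-\tilde g_aK^\mu\partial_yA_\mu]$. The orthogonality condition fixes only the constant part of $A_\mu$, so $\partial_yA_\mu$ is unconstrained. The stationary point is $\partial_yA_\mu=\tilde g_aK_\mu$, which gives
\begin{equation}
\mathcal H_{\rm KK}=\frac{\tilde g_a^2}{2}\int_0^{\pi R}dy\,K_\mu K^\mu .
\label{eq:K2}
\end{equation}

In the interior of the interval Eq.~\eqref{eq:td} implies
\begin{equation}
P_F(y)=\frac12+\frac{d_F}{2}+t_F\left(\frac{y}{\pi R}-\frac12\right).
\end{equation}
The functions $y/(\pi R)-1/2$ and $1/2$ are orthogonal, with squared norms $\pi R/12$ and $\pi R/4$. Eq.~\eqref{eq:K2} thus reduces to Eqs.~\eqref{eq:x} and~\eqref{eq:Heff}. We have not assumed that $r_F$ and $r_F'$ commute.

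As a check, take conserved KK parity and a vanishing gauge BLKT. The overlap integral of~\cite{Dasgupta:2018nzt} is then $\sqrt2\,(1-t_f)$ at every even level. The mode sum is
\begin{equation}
\sum_{n=2,4,\dots}\frac{2(1-t_f)^2R^2}{n^2}=\frac{(\pi R)^2}{12}\,(1-t_f)^2,
\end{equation}
which equals $x_f^2$.

\section{Flavour Violation: Yukawa Sector and Right-handed Currents}
\label{appn:flav}

The KK fermions are vector-like. At tree level and dimension six they generate only operators with two fermions and Higgs fields~\cite{delAguila:2000rc}. Any $Z\bar sb$ vertex induced in this way is part of $\zeta$ and cancels in $\Ch$. Moreover, for a universal brane Yukawa coefficient, the Yukawa coupling of a zero mode fermion to a KK fermion or to a KK Higgs boson is proportional to the corresponding SM Yukawa matrix. With only the top Yukawa coupling retained, every induced fermionic vertex contains a top quark. None of them enters our observables at tree level.

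We now recall the consequences of minimally broken $U(2)^3$~\cite{Barbieri:2011ci}. The quark Yukawa matrices have the form
\begin{equation}
Y_{u,d}=\begin{pmatrix}\Delta_{u,d}&c_{u,d}\,\mathbf V\\0&y_{t,b}\end{pmatrix},
\end{equation}
with a single doublet spurion $\mathbf V$. Canonical normalisation with symmetric BLKTs preserves this form.

Let $n$ be the unit vector along the third generation doublet. Up to corrections suppressed by $m_s^2/m_b^2$ and $m_c^2/m_t^2$, the third columns of $Y_u$ and $Y_d$ point along $t_L$ and $b_L$. Both lie in the plane spanned by $n$ and $\mathbf V$, so $n$ is a linear combination of the $t_L$ and $b_L$ directions. In the down mass basis this gives $n_q\propto V_{tq}^\ast$ for $q=d,s$. The third row of $Y_d$ shows that the third generation singlet has components proportional to $m_in_i$. The non-universal parts of $x_Q^a$ and $x_D^a$ are real multiples of the projectors on these two directions. Therefore
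\begin{equation}
(x_Q^a)_{qb}=\lambda_q\,\xi^a,\qquad (x_D^a)_{qb}=\frac{m_q}{m_b}\,\lambda_q\,\xi'^a,
\end{equation}
where $\xi^a$ and $\xi'^a$ are real up to one common phase $e^{i\phi}$. This holds with or without KK parity.

For spurion coefficients of order unity, $\xi'^a$ is of the order of the splitting of the eigenvalues of $x_D^a$. We assume only that $|\xi'^a|\le4\TeV^{-1}\simeq1/v$, as appropriate for an expansion in $v^2x^2$. With $m_s/m_b=0.0185$, the purely right-handed contribution to $B_s$ mixing, relative to the SM, is
\begin{equation}
h'=\frac{4\pi^2v^2\eta}{9S_0}\,\frac{m_s^2}{m_b^2}\left(\sigma|\xi'^G|^2+4\beta|\xi'^B|^2\right)\le0.02 .
\end{equation}

Let $\mathcal M_q$ be the full new $B_q$ mixing amplitude divided by the SM one. Let $X_G$ and $X_B$ be the left-right contributions of the gluon and hypercharge towers to $B_s$ mixing. Then
\begin{subequations}
\begin{align}
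e^{-2i\phi}\mathcal M_s&=h+X_G+X_B+h',\\
e^{-2i\phi}\mathcal M_d&=h+\epsilon\,(b_GX_G+b_BX_B)+\epsilon^2h',
\end{align}
\end{subequations}
with $\epsilon=m_d/m_s\le0.051$. The factors $b_{G,B}$ are double ratios of hadronic matrix elements, equal to unity in the flavour $SU(3)$ limit. Lattice results show deviations of a few per cent~\cite{Dowdall:2019bea}, and we allow $0.8\le b_{G,B}\le1.2$.

The hypercharge exchange is a colour singlet, so the Cauchy-Schwarz inequality gives $|X_B|\le2p\sqrt{hh'}$. Here $p$ is the magnitude of the ratio of the left-right and left-left vector matrix elements at the matching scale. It is about 5~\cite{Crivellin:2015era,DiLuzio:2019jyq}, and we allow $p\le7$. Eliminating $X_G$,
\begin{equation}
(1-\epsilon b_G)\,h=e^{-2i\phi}\left(\mathcal M_d-\epsilon b_G\mathcal M_s\right)+\epsilon\,(b_G-b_B)X_B+\epsilon\,(b_G-\epsilon)h' .
\end{equation}
With $|\mathcal M_d|\le0.26$ and $|\mathcal M_s|\le0.12$ this implies
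\begin{equation}
0.938\,h\le0.269+0.041\sqrt h ,
\end{equation}
which fails for all $h\ge0.32$. This establishes Eq.~\eqref{eq:hmax}.

Lastly, suppose that $(x_D)_{sb}=(x_Q)_{sb}$ with a common bosonic BLKT, as in the primed coefficients of~\cite{Dasgupta:2018nzt}. In the standard operator basis the gluon tower gives an amplitude proportional to $O_1+\widetilde O_1-6O_4+2O_5$. At the scale $m_b$ the matrix elements of $O_4$ and $O_5$ are about $1.7$ and $0.9$ times that of $O_1$~\cite{Dowdall:2019bea}. The sum is then about $-6$ times the left-handed gluon term, and QCD running increases its magnitude. The electroweak towers are too weak to compensate, so this choice does not rescue the points in Table~\ref{tab:BP}.

\begin{thebibliography}{99}

\bibitem{Appelquist:2000nn}
T.~Appelquist, H.-C.~Cheng and B.~A.~Dobrescu, \emph{Bounds on universal extra dimensions}, hep-ph/0012100.

\bibitem{Servant:2002aq}
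G.~Servant and T.~M.~P.~Tait, \emph{Is the lightest Kaluza-Klein particle a viable dark matter candidate?}, hep-ph/0206071.

\bibitem{Ghosh:2026}
K.~Ghosh, A.~Roy and R.~Sahu, \emph{Resurrecting Kaluza-Klein dark matter with low-temperature reheating}, arXiv:2602.12154.

\bibitem{delAguila:2003bh}
F.~del Aguila, M.~P\'erez-Victoria and J.~Santiago, \emph{Bulk fields with general brane kinetic terms}, hep-th/0302023.

\bibitem{Flacke:2008ne}
T.~Flacke, A.~Menon and D.~J.~Phalen, \emph{Non-minimal universal extra dimensions}, arXiv:0811.1598.

\bibitem{Csaki:2010az}
C.~Cs\'aki, J.~Heinonen, J.~Hubisz, S.~C.~Park and J.~Shu, \emph{5D UED: flat and flavorless}, arXiv:1007.0025.

\bibitem{Datta:2013yaa}
A.~Datta, K.~Nishiwaki and S.~Niyogi, \emph{Non-minimal universal extra dimensions with brane local terms: the top quark sector}, arXiv:1310.6994.

\bibitem{Biswas:2017vhc}
A.~Biswas, A.~Shaw and S.~K.~Patra, \emph{$\mathcal R(D^{(\ast)})$ anomalies in light of non-minimal universal extra dimension}, arXiv:1708.08938.

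\bibitem{Dasgupta:2018nzt}
S.~Dasgupta, U.~K.~Dey, T.~Jha and T.~S.~Ray, \emph{Status of a flavour maximal non-minimal universal extra dimension}, arXiv:1801.09722.

\bibitem{Lee:2019}
J.-P.~Lee, \emph{$B$ anomalies in the nonminimal universal extra dimension model}, arXiv:1906.07345.

\bibitem{Shaw:2020}
A.~Shaw, \emph{The impact of nonminimal universal extra dimensional model on $\Delta B=2$ transitions}, arXiv:2006.12164.

\bibitem{LHCb:2022}
LHCb collaboration, \emph{Test of lepton universality in $b\to s\ell^+\ell^-$ decays}, arXiv:2212.09152.

\bibitem{Alguero:2023}
M.~Alguer\'o, A.~Biswas, B.~Capdevila, S.~Descotes-Genon, J.~Matias and M.~Novoa-Brunet, \emph{To (b)e or not to (b)e: no electrons at LHCb}, arXiv:2304.07330, Table~8.

\bibitem{Altmannshofer:2026}
W.~Altmannshofer, S.~G.~Christensen and P.~Stangl, \emph{Large hadronic effects in $B\to K^\ast\mu\mu$?}, arXiv:2603.27753.

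\bibitem{Ciuchini:2026}
M.~Ciuchini et al., \emph{A dispersive look at rare $B$-meson semileptonic decays}, arXiv:2607.03531.

\bibitem{DiLuzio:2017chi}
L.~Di Luzio and M.~Nardecchia, \emph{What is the scale of new physics behind the $B$-flavour anomalies?}, arXiv:1706.01868.

\bibitem{Hirn:2007bb}
J.~Hirn and V.~Sanz, \emph{(Not) summing over Kaluza-Kleins}, hep-ph/0702005.

\bibitem{Casagrande:2008hr}
S.~Casagrande, F.~Goertz, U.~Haisch, M.~Neubert and T.~Pfoh, \emph{Flavor physics in the Randall-Sundrum model: I. Theoretical setup and electroweak precision tests}, arXiv:0807.4937.

\bibitem{Cabrer:2011qb}
J.~A.~Cabrer, G.~von Gersdorff and M.~Quir\'os, \emph{Flavor phenomenology in general 5D warped spaces}, arXiv:1110.3324.

\bibitem{Altmannshofer:2013foa}
W.~Altmannshofer and D.~M.~Straub, \emph{New physics in $B\to K^\ast\mu\mu$?}, arXiv:1308.1501.

\bibitem{Greljo:2022jac}
A.~Greljo, J.~Salko, A.~Smolkovi\v{c} and P.~Stangl, \emph{Rare $b$ decays meet high-mass Drell-Yan}, arXiv:2212.10497.

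\bibitem{Prim:2026}
M.~Prim and D.~J.~Robinson, \emph{Discovering new physics with semitauonic $b$-hadron decays}, arXiv:2611.15869.

\bibitem{Shi:2026}
X.~Shi, \emph{New results from electron-positron heavy-flavor factories}, arXiv:2610.17653.

\bibitem{Buchalla:1995vs}
G.~Buchalla, A.~J.~Buras and M.~E.~Lautenbacher, \emph{Weak decays beyond leading logarithms}, hep-ph/9512380.

\bibitem{Charles:2020}
J.~Charles et al., \emph{New physics in $B$ meson mixing: future sensitivity and limitations}, arXiv:2006.04824, Table~V (Summer 2019 data).

\bibitem{Crivellin:2015era}
A.~Crivellin, L.~Hofer, J.~Matias, U.~Nierste, S.~Pokorski and J.~Rosiek, \emph{Lepton-flavour violating $B$ decays in generic $Z'$ models}, arXiv:1504.07928.

\bibitem{Barbieri:2011ci}
R.~Barbieri, G.~Isidori, J.~Jones-P\'erez, P.~Lodone and D.~M.~Straub, \emph{$U(2)$ and minimal flavour violation in supersymmetry}, arXiv:1105.2296.

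\bibitem{CMS:2024}
CMS collaboration, \emph{High-precision measurement of the $W$ boson mass with the CMS experiment}, arXiv:2412.13872.

\bibitem{Falkowski:2015krw}
A.~Falkowski and K.~Mimouni, \emph{Model independent constraints on four-lepton operators}, arXiv:1511.07434, Eq.~(19).

\bibitem{Buras:2003mk}
A.~J.~Buras, A.~Poschenrieder, M.~Spranger and A.~Weiler, Nucl.\ Phys.\ B {\bf 678} (2004) 455, hep-ph/0306158.

\bibitem{delAguila:2000rc}
F.~del Aguila, M.~P\'erez-Victoria and J.~Santiago, \emph{Observable contributions of new exotic quarks to quark mixing}, hep-ph/0007316.

\bibitem{Dowdall:2019bea}
R.~J.~Dowdall et al., \emph{Neutral $B$-meson mixing from full lattice QCD at the physical point}, arXiv:1907.01025.

\bibitem{DiLuzio:2019jyq}
L.~Di Luzio, M.~Kirk, A.~Lenz and T.~Rauh, \emph{$\Delta M_s$ theory precision confronts flavour anomalies}, arXiv:1909.11087.

\end{thebibliography}

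\end{document}
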